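# An exponential martingale approach to large deviations for stochastic approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hult, Lindhe, Nyquist and Wu used weak convergence methods to obtain a large deviation principle for stochastic approximations with state-dependent Markov noise and decreasing step size. We give a short proof of their theorem in its full generality. Both bounds come from one exponential martingale, built from the principal eigenfunction of the tilted transition kernel. For the lower bound, the tilt is a linear feedback towards the target path. An application of the chain rule then replaces the construction of controls, the ergodic theorem and the approximation of paths. No large deviation result for the noise is used.

## 1. Introduction

Stochastic approximation (SA) goes back to Robbins and Monro [18] and underlies many algorithms in statistics and machine learning. In algorithms such as adaptive Markov chain Monte Carlo, the noise is generated by a kernel that depends on the current iterate:

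$$X_{k+1}=X_k+\varepsilon_{k+1}g(X_k,Y_{k+1}),\qquad Y_{k+1}\sim\rho_{X_k}(Y_k,\cdot).$$

When the step sizes are small, the iterates tend to follow an averaged differential equation. Large deviation theory estimates the probability that they follow some other path.

For constant step size, this question was studied by Freidlin [11], Iscoe, Ney and Nummelin [13] and, with state-dependent noise, Dupuis [7]. Decreasing step sizes were treated by Kushner [17] and Dupuis and Kushner [9]. Hult, Lindhe, Nyquist and Wu [12, Theorem 3.1] allow decreasing step sizes together with unbounded state-dependent noise, and express the rate function through the kernels $\rho_x$. The hardest part of their proof is the lower bound, which requires building controlled noise sequences and proving that the controlled processes converge.

This paper gives a different proof of that theorem. We show that a certain exponential functional of the path, stopped on leaving a tube, has expectation one on the logarithmic scale. The functional contains a tilt that we are free to choose. A deterministic tilt gives the upper bound in the usual way. A tilt pointing to the centre of the tube makes the functional exponentially small on every path that leaves the tube. The paths that stay inside must then carry the expectation, and this is the lower bound.

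Section 2 contains the model and the assumptions. Section 3 states the theorem and the martingale estimate, and studies the Hamiltonian and the rate function. Section 4 compares the argument with earlier work. The upper and lower bounds are proved in Sections 5 and 6, and the martingale estimate in Section 7. The appendices deal with two elementary points about the assumptions.

## 2. Preliminaries

### 2.1. Notation and definitions

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. Fix $T>0$ and $x_0\in\mathbb R^{d_1}$. Let $\mathcal C$ be the space of continuous paths $[0,T]\to\mathbb R^{d_1}$ starting at $x_0$, and $B(\varphi,r)$ the open ball of radius $r$ around $\varphi$ in $\mathcal C$. Let $C_b$ be the space of bounded continuous functions on $\mathbb R^{d_2}$. Constants denoted by $C$ are deterministic and independent of $n$, and may change between occurrences.

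Relative entropy is denoted by $R(\cdot\|\cdot)$. It is nonnegative, jointly convex and jointly weakly lower semicontinuous. It does not increase when both measures are pushed forward by a measurable map, and

$$\int f\,d\gamma\le R(\gamma\|\gamma')+\log\int e^f\,d\gamma' \tag{2.1}$$

for measurable $f\ge0$; see [8]. We also use three classical theorems.

* **Krein–Rutman** [4, Theorem 19.2]. If a compact linear operator on $C_b$ preserves nonnegativity and has positive spectral radius, then that radius is an eigenvalue with a nonnegative eigenfunction.
* **Krylov–Bogoliubov.** A Feller transition kernel $q$ for which the family $\{q(y,\cdot)\}_y$ is tight has an invariant probability measure.
* **Fenchel–Moreau.** A proper lower semicontinuous convex function on $\mathbb R^{d_1}$ equals its double conjugate.

### 2.2. Large deviations

A function $I:\mathcal C\to[0,\infty]$ is a *rate function* if its sublevel sets are compact. Random paths $X^n$ satisfy the *Laplace principle* with scaling sequence $\beta_n\to\infty$ and rate function $I$ if

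$$\lim_{n\to\infty}\frac1{\beta_n}\log Ee^{-\beta_nF(X^n)}=-\inf_{\mathcal C}(F+I)$$

for every bounded continuous $F$. They are *exponentially tight* if for each $c$ there is a compact $\mathcal K\subset\mathcal C$ with $P(X^n\notin\mathcal K)\le e^{-c\beta_n}$ for large $n$.

We use the following standard criterion [5, Theorem 4.1.11, Lemma 1.2.18 and Theorem 4.3.1]. Suppose that $\{X^n\}$ is exponentially tight, $I$ is lower semicontinuous, and for every $\varphi\in\mathcal C$,

$$\lim_{r\downarrow0}\limsup_{n}\frac{\log P(X^n\in B(\varphi,r))}{\beta_n}\le-I(\varphi)\le\lim_{r\downarrow0}\liminf_{n}\frac{\log P(X^n\in B(\varphi,r))}{\beta_n}. \tag{2.2}$$

Then $I$ is a rate function, and both the large deviation principle and the Laplace principle hold.

### 2.3. Stochastic approximation

Let $t_n=\sum_{k=1}^n\varepsilon_k$, $\mathbf m(t)=\max\{n:t_n\le t\}$ and $\beta_n=\mathbf m(t_n+T)-n$. We start the algorithm from $x_0$ at iteration $n$ and count steps from there. Write

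$$N=\beta_n,\qquad \tau_i=t_{n+i}-t_n,\qquad\text{so that}\quad\tau_N\le T<\tau_{N+1}.$$

Let $X_0=x_0$. The initial noise $Y_0\in\mathbb R^{d_2}$ may be fixed or random, and its law may depend on $n$. With $\mathcal F_i=\sigma(Y_0,\dots,Y_i)$, the recursion is

$$P(Y_i\in\cdot\mid\mathcal F_{i-1})=\rho_{X_{i-1}}(Y_{i-1},\cdot),\qquad G_i=g(X_{i-1},Y_i),\qquad X_i=X_{i-1}+\varepsilon_{n+i}G_i. \tag{2.3}$$

The path $X^n\in\mathcal C$ is the linear interpolation of the points $(\tau_i,X_i)$, restricted to $[0,T]$. Its derivative on $(\tau_{i-1},\tau_i)$ is $G_i$.

### 2.4. Assumptions

We keep the numbering of the conditions in [12].

**Assumption 2.1.**

* **(A.1)** The function $g$ is measurable, and $|g(x,z)-g(x',z)|\le K|x-x'|$ for some constant $K$ and all $x,x',z$.
* **(A.2)** There is a probability measure $\lambda$ with $\rho_x(y,dz)=\eta_x(y,z)\lambda(dz)$. The density is continuous in $(y,z)$ for each $x$, and continuous in $x$ uniformly in $(y,z)$.
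* **(A.3)** The function $\log\int e^{\langle\alpha,g(x,z)\rangle}\rho_x(y,dz)$ is continuous in $(x,\alpha)$, uniformly in $y$.
* **(A.4)** For each compact $D$ there is a constant $C_D$ with $\eta_x(y,z)\le C_D\,\eta_{x'}(y,z)$ for all $x,x'\in D$ and all $y,z$.
* **(A.5)** For each $x$ there are positive integers $l_0,n_0$ such that the iterated kernels satisfy $\sum_{i\ge l_0}2^{-i}\rho_x^{(i)}(y,\cdot)\ll\sum_{j\ge n_0}2^{-j}\rho_x^{(j)}(w,\cdot)$ for all $y,w$.
* **(A.6)** For each $\alpha\in\mathbb R^{d_1}$ and $\alpha'\in\mathbb R^{d_2}$, the integrals $\int e^{\langle\alpha,g(x,z)\rangle}\rho_x(y,dz)$ and $\int e^{\langle\alpha',z\rangle}\rho_x(y,dz)$ are bounded in $(x,y)$.
* **(A.7)** The step sizes are positive, $\varepsilon_k\to0$ and $\sum_k\varepsilon_k=\infty$. The functions defined by $h^n(t)=\beta_n\varepsilon_{n+i-1}$ for $t\in[\tau_{i-1},\tau_i)$ converge uniformly on $[0,T]$ to a function $h$.

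**Remark 2.2.** The wording of (A.1) in [12] does not specify that the Lipschitz constant is independent of $z$. The proofs there use a single constant, and Appendix B shows that the theorem can fail otherwise. We will not need (A.3).

The step sizes enter only through the next lemma, which is proved in Appendix A.

**Lemma 2.3.** *Under (A.7), $\beta_n\to\infty$, the function $h$ is continuous and strictly positive, and $N\varepsilon_{n+i}/h(t)\to1$ uniformly over $1\le i\le N+1$ and $t\in[\tau_{i-1},\tau_i)\cap[0,T]$. In particular, $\varepsilon_{n+i}\le C/N$ for these $i$.*

We collect the moment bounds in one function, in the manner of de la Vallée Poussin. By (A.6) and the Cauchy–Schwarz inequality,

$$M_k=\sup_{x,y}\int e^{k(|g(x,z)|+|z|)}\rho_x(y,dz)\in[1,\infty),\qquad k=0,1,\dots.$$

Put $\Psi(s)=\log\sum_{k\ge0}e^{ks}/(k!\,M_k)$ for $s\ge0$. This function is positive and increasing, $\Psi(s)/s\to\infty$ as $s\to\infty$, and

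$$\sup_{x,y}\int e^{\Psi(|g(x,z)|+|z|)}\rho_x(y,dz)\le e. \tag{2.4}$$

Successive conditioning gives

$$Ee^{S_n}\le e^{N+1},\qquad\text{where }S_n=\sum_{i=1}^{N+1}\Psi(|G_i|). \tag{2.5}$$

## 3. Large deviations for stochastic approximations with state-dependent noise

Let $\Gamma$ be the set of probability measures $\gamma$ on $\mathbb R^{d_2}\times\mathbb R^{d_2}$ whose two marginals agree, and call the common marginal $\mu_\gamma$. Put $J_x(\gamma)=R(\gamma\|\mu_\gamma\otimes\rho_x)$, where $\mu\otimes\rho_x=\mu(dy)\rho_x(y,dz)$. By (2.1) and (2.4),

$$\int\Psi(|g(x,z)|+|z|)\,\mu_\gamma(dz)\le J_x(\gamma)+1. \tag{3.1}$$

In particular, $g(x,\cdot)$ is $\mu_\gamma$-integrable whenever $J_x(\gamma)<\infty$. The local rate function of [12] and its Hamiltonian are

$$L(x,\beta)=\inf\Big\{J_x(\gamma):\gamma\in\Gamma,\ \int g(x,z)\mu_\gamma(dz)=\beta\Big\},\qquad H(x,\alpha)=\sup_\beta\{\langle\alpha,\beta\rangle-L(x,\beta)\}.$$

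For absolutely continuous $\varphi\in\mathcal C$ let

$$I(\varphi)=\int_0^T L(\varphi(t),\dot\varphi(t))\frac{dt}{h(t)},$$

and let $I(\varphi)=\infty$ for all other paths.

**Theorem 3.1 (Laplace principle; [12]).** *Under Assumption 2.1, $I$ is a rate function, and $\{X^n\}$ satisfies the Laplace principle with scaling sequence $\beta_n$ and rate function $I$.*

*Proof.* We apply the criterion of Section 2.2. Lower semicontinuity of $I$ is part of Lemma 3.5, and exponential tightness is Lemma 5.2. The two inequalities in (2.2) are Theorems 5.1 and 6.1. ∎

Both inequalities rest on the following estimate, proved in Section 7. Its statement uses the fact that $H$ is finite and continuous, which is shown in Proposition 3.3.

**Proposition 3.2.** *Let $\varphi\in\mathcal C$ and $r>0$, and let $a:[0,T]\times\mathbb R^{d_1}\to\mathbb R^{d_1}$ be continuous. For absolutely continuous $\psi\in\mathcal C$, set $\sigma(\psi)=\inf\{t:|\psi(t)-\varphi(t)|\ge r\}\wedge T$ and*

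$$A(\psi)=\int_0^{\sigma(\psi)}\Big[\langle a(t,\psi(t)),\dot\psi(t)\rangle-H\big(\psi(t),a(t,\psi(t))\big)\Big]\frac{dt}{h(t)}.$$

*Then $\beta_n^{-1}\log Ee^{\beta_nA(X^n)}\to0$.*

### 3.1. The Hamiltonian as a principal eigenvalue

**Proposition 3.3.** *The function $H$ is finite and continuous, and $H(x,0)=0$. There is a continuous map $\theta=(x,\alpha)\mapsto v_\theta\in C_b$ such that*

$$\int\exp\{\langle\alpha,g(x,z)\rangle-H(\theta)+v_\theta(z)-v_\theta(y)\}\,\rho_x(y,dz)=1\qquad\text{for all }y. \tag{3.2}$$

*Proof.* Define

$$k_\theta(y,z)=e^{\langle\alpha,g(x,z)\rangle}\eta_x(y,z),\qquad Q_\theta u(y)=\int k_\theta(y,z)u(z)\lambda(dz).$$

Call $(s,u)$ an *eigenpair* of $Q_\theta$ if $s>0$, the function $u\in C_b$ is nonnegative and not identically zero, and $Q_\theta u=su$.

*Step 1: existence.* Let $\|\cdot\|_1$ be the norm of $L^1(\lambda)$. For $\theta,\theta'$ in a bounded set and all $y,y'$,

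$$\|k_\theta(y,\cdot)-k_{\theta'}(y',\cdot)\|_1\le C\|\eta_x(y,\cdot)-\eta_{x'}(y',\cdot)\|_1^{1/2}+C|\theta-\theta'|. \tag{3.3}$$

To see this, first change the density and use the Cauchy–Schwarz inequality. By (A.1) and (A.6), the function $e^{2|\alpha||g(x,\cdot)|}$ has bounded integral against either density. Then change the exponential factor, which by (A.1) moves by at most $C|\theta-\theta'|e^{C|g(x',z)|}$. Condition (A.6) also gives

$$\sup_y\int_{|z|>b}k_\theta(y,z)\lambda(dz)\le Ce^{-b},\qquad b>0. \tag{3.4}$$

By (A.2) and Scheffé's lemma, $y\mapsto\eta_x(y,\cdot)$ is continuous in $L^1(\lambda)$. Hence (3.3) shows that $Q_\theta$ maps bounded subsets of $C_b$ to bounded equicontinuous sets. By (3.4), it maps bounded, locally uniformly convergent sequences to uniformly convergent ones. The Arzelà–Ascoli theorem now shows that $Q_\theta^2$ is compact. Also, $\theta\mapsto Q_\theta$ is continuous in operator norm, by (3.3) and (A.2).

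Jensen's inequality gives $Q_\theta1\ge M_1^{-|\alpha|}$. The spectral radius of $Q_\theta^2$ is therefore $s^2$ for some $s$ with

$$M_1^{-|\alpha|}\le s\le\|Q_\theta\|. \tag{3.5}$$

The Krein–Rutman theorem provides a nonzero $f\ge0$ with $Q_\theta^2f=s^2f$. Then $(s,\,sf+Q_\theta f)$ is an eigenpair.

*Step 2: every eigenpair has $\inf u>0$.* Note that $Q_\theta^ju(y)=0$ if and only if $\rho_x^{(j)}(y,\{u>0\})=0$. If $u(w)=0$, this holds at $y=w$ for every $j$. By (A.5) it then holds for $j=l_0$ at every $y$, so $u=s^{-l_0}Q_\theta^{l_0}u=0$, a contradiction. Thus $u>0$ everywhere.

By (2.4), there is $b$ such that $\{z:|g(x,z)|+|z|\le b\}$ has $\rho_x(y,\cdot)$-measure at least $1/2$ for all $y$. Hence

$$su(y)\ge\tfrac12e^{-|\alpha|b}\min_{|z|\le b}u(z)>0.$$

*Step 3: every eigenpair has $s=e^{H(\theta)}$.* Consider the transition kernel

$$q(y,dz)=\frac{e^{\langle\alpha,g(x,z)\rangle}u(z)}{s\,u(y)}\,\rho_x(y,dz).$$

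Let $\gamma\in\Gamma$ be such that $g(x,\cdot)$ is $\mu_\gamma$-integrable. The bounded function $\log u(z)-\log u(y)$ has integral zero under $\gamma$, so

$$\int\langle\alpha,g(x,z)\rangle\mu_\gamma(dz)-J_x(\gamma)=\log s-R(\gamma\|\mu_\gamma\otimes q).$$

The supremum of the left side over $\gamma$ is $H(\theta)$, whence $H(\theta)\le\log s$. The kernel $q$ is Feller by Step 1 and tight by (3.4), so it has an invariant law $\mu$. The function $g(x,\cdot)$ is $\mu$-integrable because $\sup_y\int|g(x,z)|q(y,dz)<\infty$. Taking $\gamma=\mu\otimes q$ gives $H(\theta)=\log s$. For $\alpha=0$, the eigenpair $(1,1)$ gives $H(x,0)=0$.

*Step 4: uniqueness and continuity.* Let $(s,u)$ and $(s,u')$ be eigenpairs, and put $c=\inf(u'/u)$. The function $u'-cu$ is nonnegative, solves the eigenvalue equation and has infimum zero. By Step 2 it vanishes. So there is exactly one eigenpair $(s_\theta,u_\theta)$ with $\|u_\theta\|=1$.

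Let $\theta_j\to\theta$. By (3.5), the numbers $s_{\theta_j}$ stay in a compact subset of $(0,\infty)$, and

$$u_{\theta_j}=s_{\theta_j}^{-2}Q_\theta^2u_{\theta_j}+o(1)\qquad\text{in }C_b.$$

Since $Q_\theta^2$ is compact, the sequence $(s_{\theta_j},u_{\theta_j})$ is relatively compact. Each limit point is a normalized eigenpair of $Q_\theta$, and so equals $(s_\theta,u_\theta)$. Thus $H(\theta)=\log s_\theta$ and $v_\theta=\log u_\theta$ are continuous in $\theta$, and (3.2) is the eigenvalue equation. ∎

### 3.2. Alternative representations of the rate function

**Lemma 3.4.** *For all $x,\beta$, we have $L(x,\beta)=\sup_\alpha\{\langle\alpha,\beta\rangle-H(x,\alpha)\}$. In particular, $L$ is jointly measurable.*

*Proof.* The function $L(x,\cdot)$ is convex by joint convexity of relative entropy, and proper because $H(x,0)=0$. By the Fenchel–Moreau theorem, it remains to prove lower semicontinuity. Let $\gamma_j\in\Gamma$ have marginals $\mu_j$, with $J_x(\gamma_j)\le c$ and $\int g(x,\cdot)\,d\mu_j\to\beta$. We must show that $L(x,\beta)\le c$.

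Since $g(x,\cdot)$ is only measurable, we record its value as an extra coordinate. Let a tilde denote the image of a measure under $(y,z)\mapsto(y,z,g(x,z))$. By (3.1), the measures $\tilde\gamma_j$ are tight and their third coordinate is uniformly integrable. Along a subsequence, they converge to a measure $\zeta$ whose third coordinate has mean $\beta$. The $(y,z)$-marginal $\gamma$ of $\zeta$ belongs to $\Gamma$, and $\mu_j\to\mu_\gamma$.

For bounded continuous $f$, the function $y\mapsto\int f(y,z,g(x,z))\rho_x(y,dz)$ is continuous, by Scheffé's lemma and dominated convergence. Hence $\widetilde{\mu_j\otimes\rho_x}\to\widetilde{\mu_\gamma\otimes\rho_x}$, and lower semicontinuity of relative entropy gives

$$R\big(\zeta\,\|\,\widetilde{\mu_\gamma\otimes\rho_x}\big)\le c.$$

By absolute continuity, the third coordinate equals $g(x,z)$ almost surely under $\zeta$. So $\int g(x,\cdot)\,d\mu_\gamma=\beta$. Projecting onto $(y,z)$ gives $J_x(\gamma)\le c$. ∎

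For $\alpha\in C^1([0,T]:\mathbb R^{d_1})$, define a continuous functional on $\mathcal C$ by

$$\Phi_\alpha(\varphi)=\int_0^T\langle\alpha,d\varphi\rangle-\int_0^TH(\varphi,h\alpha)\frac{dt}{h}.$$

Here the first integral means $\langle\alpha,\varphi\rangle\big|_0^T-\int_0^T\langle\dot\alpha,\varphi\rangle\,dt$.

**Lemma 3.5.** *We have $I=\sup_\alpha\Phi_\alpha$. In particular, $I$ is lower semicontinuous.*

*Proof.* The definition of $H$ gives $\Phi_\alpha\le I$. Conversely, suppose that $c=\sup_\alpha\Phi_\alpha(\varphi)<\infty$. Then $\int\langle\alpha,d\varphi\rangle$ is bounded over $\|\alpha\|\le1$, so $\varphi$ has bounded variation. Every bounded Borel function is the limit, almost everywhere for $|d\varphi|+dt$, of a uniformly bounded sequence of $C^1$ functions. Hence $\Phi_\alpha(\varphi)\le c$ for all bounded Borel $\alpha$, the first integral now being a Stieltjes integral.

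Take $\alpha=p1_U$, where $U$ is a Borel set of Lebesgue measure zero. This gives $\langle p,\int_Ud\varphi\rangle\le c$ for every $p\in\mathbb R^{d_1}$. So $\int_Ud\varphi=0$, and $\varphi$ is absolutely continuous.

Let $p_1=0,p_2,\dots$ be dense in $\mathbb R^{d_1}$. Choosing $h(t)\alpha(t)$ to be the first $p_j$ that attains the maximum below, we obtain

$$\int_0^T\max_{j\le k}\{\langle p_j,\dot\varphi\rangle-H(\varphi,p_j)\}\frac{dt}{h}\le c.$$

As $k\to\infty$, monotone convergence and Lemma 3.4 give $I(\varphi)\le c$. ∎

## 4. Related work

The theorem, its assumptions and the form of $L$ are due to [12], which is the only treatment in this generality that we know of. Its lower bound approximates the target by a piecewise linear path, selects nearly optimal ergodic kernels, runs them on blocks, and identifies the limit of the controlled process. None of these steps occurs here.

We also do not use the continuity of $L$ invoked in [12, Lemmas 3.5 and 7.3], which can fail for degenerate noise. For example, if $g(x,z)=\cos x$, then $L(x,\beta)$ is finite only when $\beta=\cos x$. No piecewise linear path starting at $0$ then has finite rate. The argument of Section 6 covers such cases without change.

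Several of our ingredients are classical. Tilting a Markov additive process by a principal eigenfunction is a basic tool of [13]. The variational identity in Step 3 of Proposition 3.3 is of Donsker–Varadhan type [6]. The upper bound is the standard exponential Chebyshev argument, of which de Acosta [3] gives an abstract version. De Acosta also derives lower bounds from exponential identities. He uses differentiability and a fixed point theorem, and adds a Gaussian perturbation to treat recursions driven by independent vector fields. For large deviations in fully coupled averaging, see also Kifer [14].

The closest relative of our lower bound is the Hamilton–Jacobi method of Feng and Kurtz [10]. Kraaij and Schlottke [15] apply it to continuous-time slow–fast systems with a compact fast state space. That method rests on comparison principles, proved by penalizing the distance between two variables as in Crandall and Lions [2]. We apply such a penalty directly to the distance between the process and the target path, so that neither viscosity solutions nor limiting semigroups are needed. The resulting feedback also resembles the extremal shift rule of Krasovskii and Subbotin [16], used for Markov games by Averboukh [1].

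## 5. Upper bound

**Theorem 5.1.** *For every $\varphi\in\mathcal C$,*

$$\lim_{r\downarrow0}\limsup_n\frac1{\beta_n}\log P(X^n\in B(\varphi,r))\le-I(\varphi).$$

*Proof.* Apply Proposition 3.2 with $a(t,x)=h(t)\alpha(t)$, where $\alpha\in C^1$. On the event $\{X^n\in B(\varphi,r)\}$ we have $A(X^n)=\Phi_\alpha(X^n)$. Therefore

$$P(X^n\in B(\varphi,r))\le\exp\Big\{-N\inf_{B(\varphi,r)}\Phi_\alpha+o(N)\Big\}.$$

Since $\Phi_\alpha$ is continuous, the double limit is at most $-\Phi_\alpha(\varphi)$. Optimize over $\alpha$ using Lemma 3.5. ∎

**Lemma 5.2.** *The sequence $\{X^n\}$ is exponentially tight.*

*Proof.* By (2.5), $P(S_n>cN)\le e^{N+1-cN}$. If $S_n\le cN$, then Lemma 2.3 gives $\int_0^T\Psi(|\dot X^n|)\,dt\le Cc$. Any absolutely continuous $\psi\in\mathcal C$ with this bound satisfies

$$|\psi(t)-\psi(t')|\le b|t-t'|+Cc\,\sup_{s>b}\frac{s}{\Psi(s)}\qquad\text{for all }b>0.$$

These paths are equicontinuous, so they form a relatively compact subset of $\mathcal C$. Since $c$ is arbitrary, the claim follows. ∎

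## 6. Lower bound

**Theorem 6.1.** *For every $\varphi\in\mathcal C$,*

$$\lim_{r\downarrow0}\liminf_n\frac1{\beta_n}\log P(X^n\in B(\varphi,r))\ge-I(\varphi).$$

We may assume that $I(\varphi)<\infty$. To compare $L$ on the path $\varphi$ with $H$ at nearby points, put

$$L_r(x,\beta)=\sup_{\alpha\in\mathbb R^{d_1},\ |\xi|\le r}\big\{\langle\alpha,\beta\rangle-H(x+\xi,\alpha)-K|\alpha||\xi|\big\},\qquad I_r=\int_0^TL_r(\varphi,\dot\varphi)\frac{dt}{h}. \tag{6.1}$$

The function $L_r$ is a supremum of continuous functions and hence measurable. By Lemma 3.4, $L_r\ge L\ge0$.

**Lemma 6.2.** *We have $I_r<\infty$ for $r\le1$, and $I_r\to I(\varphi)$ as $r\downarrow0$.*

*Proof.* Let $D$ be the closed $1$-neighbourhood of the range of $\varphi$. Take $x$ in that range, and $\gamma\in\Gamma$ with $J_x(\gamma)<\infty$ and $\int g(x,\cdot)\,d\mu_\gamma=\beta$. For $x'\in D$, condition (A.4) gives $|\log(\eta_x/\eta_{x'})|\le\log C_D$ on the set $\{\eta_x>0\}$, which carries $\gamma$. Consequently

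$$J_{x'}(\gamma)=J_x(\gamma)+\int\log\frac{\eta_x}{\eta_{x'}}\,d\gamma.$$

The integral is at most $\log C_D$. It tends to zero as $x'\to x$, by (A.2) and dominated convergence.

By the definition of $H$ and (A.1),

$$H(x',\alpha)\ge\int\langle\alpha,g(x',z)\rangle\mu_\gamma(dz)-J_{x'}(\gamma)\ge\langle\alpha,\beta\rangle-K|\alpha||x'-x|-J_{x'}(\gamma).$$

Thus $L_r(x,\beta)\le\sup_{|x'-x|\le r}J_{x'}(\gamma)$ for $r\le1$. As $\gamma$ is arbitrary, it follows that $L_r(x,\beta)\le L(x,\beta)+\log C_D$ and that $L_r(x,\beta)\to L(x,\beta)$. Dominated convergence in $t$ completes the proof. ∎

*Proof of Theorem 6.1.* Fix $r\le1$, and define $\kappa>0$ by $\kappa e^{-2KT}r^2=I_r+1$. We apply Proposition 3.2 with

$$a(t,x)=2\kappa h(t)e^{-2Kt}(\varphi(t)-x).$$

Let $\psi\in\mathcal C$ be absolutely continuous, and write $\xi=\psi-\varphi$, $a=a(t,\psi(t))$ and $\sigma=\sigma(\psi)$. On $[0,\sigma]$ we have $|\xi|\le r$. So (6.1) gives, almost everywhere on this interval,

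$$\begin{aligned}
\langle a,\dot\psi\rangle-H(\psi,a)&\le\langle a,\dot\xi\rangle+K|a||\xi|+L_r(\varphi,\dot\varphi)\\
&=-\kappa h\,\frac{d}{dt}\big(e^{-2Kt}|\xi|^2\big)+L_r(\varphi,\dot\varphi).
\end{aligned}$$

Divide by $h$ and integrate. Since $\xi(0)=0$ and $L_r\ge0$,

$$A(\psi)\le I_r-\kappa e^{-2K\sigma}|\xi(\sigma)|^2.$$

Thus $A(\psi)\le I_r$ always. If $\psi\notin B(\varphi,r)$, then $|\xi(\sigma)|=r$ and $A(\psi)\le-1$. It follows that

$$Ee^{NA(X^n)}\le e^{NI_r}P(X^n\in B(\varphi,r))+e^{-N}.$$

The left side is $e^{o(N)}$ by Proposition 3.2. Hence $\liminf_nN^{-1}\log P(X^n\in B(\varphi,r))\ge-I_r$. Let $r\downarrow0$ and use Lemma 6.2. ∎

## 7. Proof of Proposition 3.2

We compare $NA(X^n)$ with the logarithm of an exact martingale.

*Step 1: the martingale.* Write $\sigma=\sigma(X^n)>0$ and $\nu=\min\{i:\tau_i\ge\sigma\}$. Then $1\le\nu\le N+1$, and $\{i\le\nu\}=\{\tau_{i-1}<\sigma\}\in\mathcal F_{i-1}$. For $t\le\sigma$ and $0\le i<\nu$, put

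$$\theta(t)=\big(X^n(t),a(t,X^n(t))\big),\qquad\theta_i=\theta(\tau_i),\qquad f(t,w)=\langle a(t,X^n(t)),w\rangle-H(\theta(t)).$$

Define

$$Z=\sum_{i=1}^{\nu}\big[f(\tau_{i-1},G_i)+v_{\theta_{i-1}}(Y_i)-v_{\theta_{i-1}}(Y_{i-1})\big].$$

By (2.3) and (3.2), on $\{i\le\nu\}$ the exponential of the $i$th term has conditional mean one given $\mathcal F_{i-1}$. Therefore $Ee^Z=1$.

Up to time $\sigma$, the point $(t,X^n(t))$ lies in the compact tube $\{(t,x):|x-\varphi(t)|\le r\}$. On this tube, the maps $a(t,x)$, $H(x,a(t,x))$ and $v_{(x,a(t,x))}\in C_b$ are bounded and uniformly continuous, by Proposition 3.3. In particular, the $i$th term of $Z$ is at most $C(1+|G_i|)$. Since $\Psi$ is superlinear, there is a constant $C_1$ with

$$Z\le C_1N+S_n/2. \tag{7.1}$$

*Step 2: the error.* Summation by parts in the terms containing $v$ gives $Z-NA(X^n)=\sum_{i=1}^\nu\Delta_i$, where

$$\Delta_i=f(\tau_{i-1},G_i)-\int_{\tau_{i-1}}^{\tau_i\wedge\sigma}f(t,G_i)\frac{N\,dt}{h(t)}+
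\begin{cases}v_{\theta_{i-1}}(Y_i)-v_{\theta_i}(Y_i),&i<\nu,\\ v_{\theta_{\nu-1}}(Y_\nu)-v_{\theta_0}(Y_0),&i=\nu.\end{cases}$$

By Lemma 2.3, the measure $N\,dt/h(t)$ gives the interval of integration mass $1+o(1)$ if $i<\nu$, uniformly in $i$, and mass at most $1+o(1)$ if $i=\nu$. Thus $|\Delta_i|\le C(1+|G_i|)$ for every $i\le\nu$.

Fix $\delta\in(0,1/2)$, and choose $b$ so that $C(1+s)\le\delta\Psi(s)$ for $s>b$. The following bounds hold for all $n$ beyond a deterministic threshold.

* If $|G_i|>b$, then $|\Delta_i|\le\delta\Psi(|G_i|)$.
* If $|G_i|\le b$ and $i<\nu$, then $(t,X^n(t))$ moves by at most $(1+b)\varepsilon_{n+i}$ during the step. Uniform continuity gives $|\Delta_i|\le\delta$.
* If $|G_\nu|\le b$, then $|\Delta_\nu|\le C(1+b)\le\delta N$.

Adding them, we obtain

$$|Z-NA(X^n)|\le\delta W,\qquad\text{where }W=2N+S_n. \tag{7.2}$$

*Step 3: expectations.* Let $\tilde E$ be expectation under the probability measure $e^Z\,dP$. By (7.1) and (2.5), $\tilde Ee^{W/2}\le e^{C_2N}$, with $C_2$ independent of $\delta$. Two applications of Jensen's inequality give

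$$\tilde Ee^{\delta W}\le\big(\tilde Ee^{W/2}\big)^{2\delta}\le e^{2\delta C_2N},\qquad\tilde Ee^{-\delta W}\ge\big(\tilde Ee^{\delta W}\big)^{-1}\ge e^{-2\delta C_2N}.$$

Since $Ee^{NA(X^n)}=\tilde Ee^{NA(X^n)-Z}$, the bound (7.2) yields

$$\Big|\frac1N\log Ee^{NA(X^n)}\Big|\le2\delta C_2$$

for all large $n$. As $\delta$ is arbitrary, the proposition follows. ∎

## Appendix A. Proof of Lemma 2.3

The inequality $T<(\beta_n+1)\sup_{k>n}\varepsilon_k$ gives $\beta_n\to\infty$. The average of $h^n(t_k-t_n)=\beta_n\varepsilon_k$ over $n\le k<n+\beta_n$ tends to $T$. By uniform convergence, $h(c)>0$ for some $c\in[0,T)$. Moreover, $h$ is right-continuous, as a uniform limit of right-continuous functions.

Given $\kappa>1$, choose $\delta>0$ with $c+2\delta<T$ such that $\sup h<\kappa\inf h$ on $[c,c+2\delta]$. The same inequality holds for $h^n$ when $n$ is large. Suppose that $k\le l$ are large and $t_l-t_k\le\delta$. With $n=\mathbf m(t_k-c)$, both $t_k-t_n$ and $t_l-t_n$ lie in $[c,c+2\delta]$. Hence

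$$\kappa^{-1}\le\varepsilon_k/\varepsilon_l\le\kappa.$$

This shows that $\varepsilon_{k+1}/\varepsilon_k\to1$. Passing to the limit in $h^n$, it also shows that $h(s)\le\kappa h(t)$ for all $s,t\in[0,T]$ with $|s-t|<\delta$. Since $h(c)>0$, the function $h$ is positive everywhere. Since $\kappa$ is arbitrary, it is continuous, and therefore bounded away from zero. Finally, for $t\in[\tau_{i-1},\tau_i)\cap[0,T]$,

$$\frac{N\varepsilon_{n+i}}{h(t)}=\frac{\varepsilon_{n+i}}{\varepsilon_{n+i-1}}\cdot\frac{h^n(t)}{h(t)}\to1$$

uniformly. ∎

## Appendix B. The Lipschitz constant in (A.1)

Let $d_1=d_2=1$, $x_0=0$ and $\varepsilon_k=1/k$. Let $\lambda$ be uniform on $[0,1]$ and $\eta\equiv1$. Put $g(x,z)=\min\{1,|x|/z^2\}$ for $z\ne0$, and $g(x,0)=0$. Each $g(\cdot,z)$ is Lipschitz, and (A.2)–(A.7) hold.

Since $g(0,\cdot)=0$, we have $X^n\equiv0$. On the other hand, $\bar g(x)=\int g(x,z)\lambda(dz)$ is bounded and continuous, and equals $2\sqrt x-x$ on $[0,1]$. The equation $\dot\varphi=\bar g(\varphi)$ therefore has a nonzero solution starting at $0$, equal to $4(1-e^{-t/2})^2$ for small $t$. The choice $\gamma=\lambda\otimes\lambda$ gives $I(\varphi)=0$, so the lower bound fails at $\varphi$. The Lipschitz constant in (A.1) thus cannot be allowed to depend arbitrarily on $z$.
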